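\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Infinitely many symplectic sections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Serv\'an found a monodromy criterion under which a Lefschetz fibration over $S^2$ has infinitely many homologically distinct sections, all symplectic for one symplectic form. We give a short proof of their criterion, under a slightly weaker hypothesis. Rather than build a symplectic form adapted to the sections, we start from any compatible form and correct it by a closed $2$-form that vanishes on the fibers.
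\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{donaldson} proved that every closed symplectic $4$-manifold has a blowup that is a Lefschetz fibration over $S^2$. Conversely, Gompf \cite{gompf-stipsicz} proved that a Lefschetz fibration with homologically essential fiber is symplectic. One can therefore ask which theorems about holomorphic families of curves survive in the symplectic category. This note is about one that does not.

\subsection{Finiteness of sections}
By a theorem of Manin \cite{manin} and Grauert \cite{grauert}, a holomorphic Lefschetz fibration of genus at least $2$ with a singular fiber has only finitely many holomorphic sections. Lee and Serv\'an showed that the symplectic analogue fails in every genus.

\begin{thm}[{Lee--Serv\'an \cite[Theorem 1.2]{LS}}]\label{thm:intro}
In each genus $g\geq 2$ there is a Lefschetz fibration $\pi:M\to S^2$ with smooth sections $\sigma_k$, $k\in\Z$, that represent pairwise distinct classes in $H_2(M;\Z)$. A single symplectic form on $M$ makes the fibers and all of the $\sigma_k$ symplectic.
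\end{thm}

They derive this from their main theorem \cite[Theorem 2.1]{LS}, a criterion in terms of monodromy factorizations, which also yields fiber sum indecomposable examples. We reprove that criterion in full as Theorem \ref{thm:main} and deduce Theorem \ref{thm:intro}. No result of \cite{LS} is used.

\begin{rmk}
Theorem \ref{thm:intro} disproves a finiteness statement in \cite[Theorem 5.1]{smith}; see \cite[Remark 1.3]{LS}. Infinite families of sections were found earlier for broken fibrations by Hayano \cite{hayano}, and later for certain achiral doubles by Hillman--Pedrotti \cite{hillman-pedrotti}. The criterion assumes that one section is given. This is a real restriction, since Baykur--Hamada \cite{baykur-hamada} have found Lefschetz fibrations with no section.
\end{rmk}

\subsection{Comparison with earlier work}
The sections we use are those of \cite{LS}: over an annulus $A\subseteq S^2$, one winds a given section $k$ times around a loop $\gamma$ in the fiber. The transverse $2$-cycle that tells them apart is also from \cite{LS}, as is the observation that the symplectic form needs to be controlled only near $\gamma\times A$.

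The longest part of the proof in \cite{LS} is the construction of that form. It reopens Gompf's argument, starting from the Euler class of the vertical tangent bundle. It then builds a model form on a mapping torus by a relative Moser argument, and adjusts forms and primitives to the model on nested neighborhoods of $\gamma\times A$. We avoid these steps and use only the statement of Gompf's theorem. Given any compatible form $\omega_0$, we subtract a closed form that vanishes on the fibers and equals $\omega_0$ on $\gamma\times A$. Two observations produce this correction.
\begin{enumerate}[(1)]
\item The cycle that tells the sections apart can be chosen orthogonal to all components of fibers. Its Poincar\'e dual then supplies the cohomology class of the correction.
\item The fiber retracts onto $\gamma$. If $R$ is the fiberwise retraction and $\alpha$ is \emph{any} $1$-form, then $\alpha-R^*\alpha$ vanishes on $\gamma\times A$ and has the same derivative as $\alpha$ along the fibers.
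\end{enumerate}
We also read off the monodromy and the homology classes of the sections directly, without regluing $M$ or counting intersection points with the sections.

The patching of primitives by a partition of unity on the base is Thurston's \cite{thurston}. Relative versions of it appear in \cite[Section 3]{gompf} and \cite[Section 5]{LS}. Tori fibered over a loop in the base, like the torus $L$ below, are familiar from the relation between partial conjugation and Luttinger surgery \cite{auroux,baykur}.

\subsection{Organization of the paper}
Section \ref{sec:background} collects background and states the criterion. Section \ref{sec:construction} defines the sections and finds their monodromy. Their homology classes are computed in Section \ref{sec:homology}, and the symplectic form is obtained in Section \ref{sec:symplectic}. Theorem \ref{thm:intro} is proved in Section \ref{sec:examples}.

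\section{Background and the main theorem}\label{sec:background}

This section fixes conventions, lists the standard results that we use, and states the criterion.

\subsection{Monodromy, thimbles, and compatible forms}
A \emph{Lefschetz fibration} is a smooth surjection $\pi:M\to S^2$ from a closed, connected, oriented $4$-manifold, with local model $z_1^2+z_2^2$ in oriented charts at each critical point. The critical values $q_1,\dots,q_n$ are assumed distinct. Fibers are oriented so that sections meet them positively.

Let $s$ be a section. Fix a regular value $b$ and identify $(\pi^{-1}(b),s(b))$ with a marked surface $(\Sigma_g,p)$, whose mapping class group we write as $\Mod(\Sigma_{g,1})$. Choose vanishing paths from $b$ to the $q_i$, disjoint except at $b$ and indexed in cyclic order. The loop that follows the $i$th path, circles $q_i$ and returns has as its monodromy the right-handed Dehn twist about a vanishing cycle $\ell_i$. The relation
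\[
T_{\ell_n}\cdots T_{\ell_1}=1\in\Mod(\Sigma_{g,1})
\]
is a \emph{monodromy factorization} of $(\pi,s)$. For $g\geq2$, every such relation among twists about nonseparating curves comes from some pair $(\pi,s)$ \cite{baykur-hayano}.

We use three facts from \cite[Chapter 8]{gompf-stipsicz}. Over the $i$th path lies a disk $\Delta_i$ with boundary $\ell_i$, the \emph{thimble}. If $U$ is a small disk centered at any $z\in S^2$, then $\pi^{-1}(U)$ deformation retracts onto $\pi^{-1}(z)$. If $\ell_i$ is nonseparating, then $H_2(\pi^{-1}(q_i);\Z)$ is generated by a class homologous in $M$ to a regular fiber.

For a loop $u$ based at $p$, choose an isotopy $h_t$ of $\Sigma_g$ with $h_0=\Id$ and $h_t(p)=u(t)$. The class $P_u\in\Mod(\Sigma_{g,1})$ of $h_1$ is the \emph{point-push} along $u$. We write $S^1=\R/\Z$, parametrize simple loops as smooth embeddings of $S^1$, and denote the algebraic intersection number on $\Sigma_g$ by $\hat i$.

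A symplectic form on $M$ is \emph{compatible} with $\pi$ if it induces the orientation of $M$ and is positive on the smooth locus of every fiber.

\begin{thm}[{Gompf \cite[Theorem 10.2.18]{gompf-stipsicz}}]\label{thm:gompf}
A Lefschetz fibration whose regular fiber is nonzero in $H_2(M;\R)$ has a compatible symplectic form.
\end{thm}

This applies whenever there is a section, since a section meets each fiber once.

\subsection{Statement of the criterion}

\begin{thm}\label{thm:main}
Let $\pi:M\to S^2$ be a Lefschetz fibration of genus $g\geq2$ with a section $s$, and let $T_{\ell_n}\cdots T_{\ell_1}=1$ be a monodromy factorization of $(\pi,s)$. Fix an index $m$ and a simple loop $\gamma:S^1\to\Sigma_g$ with $\gamma(0)=p$. Assume that
\begin{enumerate}[(i)]
\item the mapping class $T_{\ell_m}\cdots T_{\ell_1}$ fixes $[\gamma]\in\pi_1(\Sigma_g,p)$;
\item $\hat i([\gamma],v)\neq0$ for some class
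\[
v\in\Z\{[\ell_1],\dots,[\ell_m]\}\cap\Z\{[\ell_{m+1}],\dots,[\ell_n]\}\subseteq H_1(\Sigma_g;\Z).
\]
\end{enumerate}
Then $\pi$ has smooth sections $\sigma_k$, $k\in\Z$, with the following properties.
\begin{enumerate}[(a)]
\item The classes $[\sigma_k(S^2)]\in H_2(M;\Z)$ are pairwise distinct.
\item The pair $(\pi,\sigma_k)$ has monodromy factorization
\[
\bigl(T_{\ell_n}\cdots T_{\ell_{m+1}}\bigr)\bigl(T_{P_\gamma^k(\ell_m)}\cdots T_{P_\gamma^k(\ell_1)}\bigr)=1\in\Mod(\Sigma_{g,1}).
\]
\item There is a compatible symplectic form $\omega$ for which every $\sigma_k(S^2)$ is symplectic. In fact, $\sigma_k^*\omega$ is an area form on $S^2$ that does not depend on $k$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem 2.1 of \cite{LS} is the case in which $v$ is the class of a simple closed curve that crosses $\gamma$ exactly once.
\end{rmk}

The hypotheses of Theorem \ref{thm:main} are in force through Section \ref{sec:symplectic}. By (ii), $\gamma$ is nonseparating, so its homology class is primitive.

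\section{Construction of the sections}\label{sec:construction}

Here we define the sections $\sigma_k$ and prove Theorem \ref{thm:main}(b).

\subsection{Coordinates over an annulus}
Write $S^2=D_1\cup A\cup D_2$, where $A=S^1\times[0,1]$ is a closed annulus of regular values with coordinates $(\theta,t)$. The closed disks $D_1$ and $D_2$ are attached along $t=0$ and $t=1$. We choose them so that $b=(0,1)$ and, after a homotopy of the vanishing paths,
\begin{itemize}
\item the paths with $i\leq m$ cross $A$ along the arc $e=\{0\}\times[0,1]$ and then stay in $D_1$;
\item the paths with $i>m$ stay in $D_2$.
\end{itemize}
For a suitable direction of $\theta$, the monodromy of $(\pi,s)$ around $\partial D_2$ is $\phi=T_{\ell_m}\cdots T_{\ell_1}$.

By (i) and the based isotopy theorem for simple loops \cite{epstein}, the class $\phi$ has a representative $\varphi$ that fixes $\gamma$ pointwise.\footnote{Here is a proof in the smooth category. Homotopic essential simple closed curves are ambient isotopic \cite[Propositions 1.10 and 1.11]{farb-margalit}. So if $p$ is allowed to move, a representative of $\phi$ can be isotoped to some $\psi$ that fixes $\gamma$ pointwise. Then $\phi=P_u[\psi]$ for some loop $u$, by the Birman exact sequence. Since $P_u$ acts on $\pi_1(\Sigma_g,p)$ as conjugation by $u^{\pm1}$, hypothesis (i) says that $u$ commutes with $[\gamma]$. Centralizers of nontrivial elements are cyclic and $[\gamma]$ is not a proper power, so $u$ is a power of $[\gamma]$. Finally, $P_\gamma$ is a product of opposite twists about two pushoffs of $\gamma$ \cite[Fact 4.7]{farb-margalit}, and these fix $\gamma$ pointwise.}
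A bundle of marked surfaces over an annulus is determined by its monodromy. So over a slightly larger open annulus, $M$ has coordinates
\begin{equation}\label{eq:coords}
(y,\theta,t)\in\Sigma_g\times\R\times(-\varepsilon,1+\varepsilon),\qquad (y,\theta+1,t)\sim(\varphi(y),\theta,t),
\end{equation}
in which $s(\theta,t)=(p,\theta,t)$, and which extend the given identification of the fiber over $b$. Because $\varphi$ fixes $\gamma$ pointwise, there is a well-defined embedding
\[
j:S^1\times A\to M,\qquad j(x,\theta,t)=(\gamma(x),\theta,t).
\]

\subsection{The sections and their monodromy}
Fix a smooth function $f:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Following \cite{LS}, define
\[
\sigma_k=s\ \text{ on } D_1\cup D_2,\qquad \sigma_k(\theta,t)=j(kf(t),\theta,t)\ \text{ on } A.
\]
Near $\partial A$ the number $kf(t)$ is an integer, so the two formulas agree there. Hence $\sigma_k$ is a smooth section, and $\sigma_0=s$.

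\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $i>m$ the loop around $q_i$ lies in $D_2$, where $\sigma_k=s$, so its monodromy is still $T_{\ell_i}$. For $i\leq m$ the loop runs along $e$ to $D_1$, follows a loop in $D_1$, and returns along $e$. Trivialize $\pi^{-1}(e)=\Sigma_g\times[0,1]$ by \eqref{eq:coords}. Since $s$ is constant in this trivialization, the loop in $D_1$ has monodromy $T_{\ell_i}$ for $s$, and hence for $\sigma_k$. Along $e$ the section $\sigma_k$ traces the loop $t\mapsto\gamma(kf(t))$, so transport from $t=0$ to $t=1$ for the pair $(\pi,\sigma_k)$ is $P_\gamma^k$. The whole loop therefore has monodromy $P_\gamma^kT_{\ell_i}P_\gamma^{-k}=T_{P_\gamma^k(\ell_i)}$.
\end{proof}

\section{Homology classes of the sections}\label{sec:homology}

We now prove Theorem \ref{thm:main}(a). Both it and part (c) rest on one property of the torus
\[
L=j\bigl(S^1\times S^1\times\{\tfrac12\}\bigr)\subseteq M.
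\]

\begin{lem}\label{lem:dual}
There is a class $Z\in H_2(M;\Z)$ such that $Z\cdot[L]\neq0$ and $Z\cdot X=0$ for every class $X$ carried by a fiber of $\pi$.
\end{lem}

\begin{proof}
By (ii) we can write $v=\sum_{i\leq m}a_i[\ell_i]=\sum_{i>m}a_i[\ell_i]$ with $a_i\in\Z$. Separating curves are null-homologous, so we may take $a_i=0$ whenever $\ell_i$ separates. The boundary of the chain
\[
\sum_{i\leq m}a_i\Delta_i-\sum_{i>m}a_i\Delta_i
\]
is null-homologous in $\pi^{-1}(b)$. Close it up by a $2$-chain in that fiber to get a cycle $Z$.

This cycle lies over the vanishing paths with $a_i\neq0$. It therefore misses some regular fiber, and it misses every fiber with a separating vanishing cycle. The remaining fibers carry only multiples of the class of a regular fiber. Thus $Z\cdot X=0$ for all $X$ as in the statement.

Only the thimbles with $i\leq m$ can meet $L$, and only over the midpoint of $e$. In the coordinates \eqref{eq:coords} near that point, $\Delta_i=\ell_i\times\{\theta=0\}$ and $L=\gamma\times\{t=\frac12\}$. Hence
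\[
Z\cdot[L]=\pm\sum_{i\leq m}a_i\,\hat i([\gamma],[\ell_i])=\pm\hat i([\gamma],v)\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\Gamma_k\subseteq S^1\times A$ be the graph of the map $(\theta,t)\mapsto kf(t)$. Then $\Gamma_k-\Gamma_0$ is a cycle, and its image under $j$ represents $[\sigma_k(S^2)]-[s(S^2)]$. Integration of $dx\wedge d\theta$ identifies $H_2(S^1\times A;\Z)$ with $\Z$, and the integral over $\Gamma_k-\Gamma_0$ is $k\int_A df\wedge d\theta=\pm k$. For one of the two orientations of $L$ we therefore have
\[
[\sigma_k(S^2)]=[s(S^2)]+k[L]\qquad\text{for all }k\in\Z.
\]
By Lemma \ref{lem:dual}, $[L]$ has infinite order.
\end{proof}

\section{Correcting a compatible symplectic form}\label{sec:symplectic}

It remains to prove Theorem \ref{thm:main}(c). All the $\sigma_k$ agree outside $A$ and factor through $j$ over $A$. So a $2$-form $\eta$ with $j^*\eta=0$ has the same pullback under all of them. We obtain such a form from a compatible one without changing it on the fibers.

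\begin{lem}\label{lem:retraction}
There is a smooth retraction $r$ of $\Sigma_g$ onto the curve $\gamma$.
\end{lem}

\begin{proof}
Since $\gamma$ is primitive in homology, there is a smooth map $u:\Sigma_g\to S^1$ for which $u\circ\gamma$ has degree $1$. The map $\gamma(x)\mapsto u(\gamma(x))-x$ then lifts to a real function on the curve. Extend this function to $\Sigma_g$ and subtract it from $u$. Now $u\circ\gamma=\Id$, and we take $r=\gamma\circ u$.
\end{proof}

\begin{prop}\label{prop:correction}
For every closed $2$-form $\omega_0$ on $M$ there is a closed $2$-form $\tau$ on $M$ such that $j^*\tau=j^*\omega_0$, the restriction of $\tau$ to each fiber is zero, and $\tau=0$ near the critical points.
\end{prop}

\begin{proof}
\emph{Step 1: The cohomology class.} By Lemma \ref{lem:dual}, a real multiple of the Poincar\'e dual of $Z$ is represented by a closed form $\zeta$ with $\int_L\zeta=\int_L\omega_0$ and with zero periods on every fiber. The first condition means that $j^*(\omega_0-\zeta)=d\nu$ for a $1$-form $\nu$ on $S^1\times A$. Use the embedding $j$ to extend $\nu$ to $M$, and replace $\zeta$ by $\zeta+d\nu$. We now have $j^*\zeta=j^*\omega_0$.

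\medskip\noindent
\emph{Step 2: Local primitives.} Around each $z\in S^2$ choose a small open disk $U$ that contains no critical value other than possibly $z$. Since $\pi^{-1}(U)$ deformation retracts onto $\pi^{-1}(z)$, we can write $\zeta=d\alpha_U$ on $\pi^{-1}(U)$.

If $z\notin A$, take $U$ disjoint from $A$ and set $\beta_U=\alpha_U$. If $z\in A$, take $U$ so small that \eqref{eq:coords} identifies $\pi^{-1}(U)$ with $\Sigma_g\times U$, and set
\[
\beta_U=\alpha_U-R^*\alpha_U,\qquad R=r\times\Id_U.
\]
Here $R\circ j=j$, so $j^*\beta_U=0$. Also, $R$ maps each fiber into a curve, so the $2$-form $d(R^*\alpha_U)=R^*\zeta$ vanishes on fibers. In both cases, then,
\begin{equation}\label{eq:beta}
j^*\beta_U=0\qquad\text{and}\qquad d\beta_U=\zeta\ \text{ on each fiber over }U.
\end{equation}

\medskip\noindent
\emph{Step 3: Patching.} Let $\{\rho_U\}$ be a partition of unity subordinate to a finite cover of $S^2$ by these disks, and put
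\[
\tau=\zeta-d\Bigl(\sum_U(\rho_U\circ\pi)\,\beta_U\Bigr).
\]
The first half of \eqref{eq:beta} gives $j^*\tau=j^*\zeta=j^*\omega_0$. The functions $\rho_U\circ\pi$ are constant on each fiber, so the second half shows that $\tau$ restricts to zero there. A critical value lies in just one disk $U$, so $\rho_U=1$ near it. Thus $\tau=\zeta-d\alpha_U=0$ near the corresponding fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take a compatible form $\omega_0$ from Theorem \ref{thm:gompf}, and let $\eta=\omega_0-\tau$ with $\tau$ as in Proposition \ref{prop:correction}. Then
\begin{equation}\label{eq:eta}
\eta\text{ is closed and positive on fibers},\qquad \eta\wedge\eta>0\text{ near the critical points},\qquad j^*\eta=0.
\end{equation}
Let $\mu$ be a positive area form on $S^2$ and set $\omega=\eta+K\pi^*\mu$ for a constant $K>0$. This form is closed and positive on fibers, and
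\[
\omega\wedge\omega=\eta\wedge\eta+2K\,\eta\wedge\pi^*\mu.
\]
The last term is positive at regular points and zero at critical points. So $\omega\wedge\omega>0$ on an open neighborhood of the critical points that does not depend on $K$. The same holds on the compact complement of this neighborhood once $K$ is large.

Over $A$ we have $\sigma_k^*\eta=0=s^*\eta$, because $j^*\eta=0$. Elsewhere $\sigma_k=s$. Therefore
\[
\sigma_k^*\omega=s^*\eta+K\mu\qquad\text{for all }k\in\Z.
\]
The right side does not involve $k$, and it is a positive area form for large $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:intro}}\label{sec:examples}

We finish by applying the criterion to the fibration used in \cite{LS}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $c_1,\dots,c_{2g}$ be a chain of simple closed curves in $\Sigma_g-\{p\}$. The boundary of its regular neighborhood bounds a disk containing $p$. The chain relation \cite[Proposition 4.12]{farb-margalit} therefore says that the word
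\[
w=(T_{c_1}\cdots T_{c_{2g}})^{4g+2}
\]
is trivial in $\Mod(\Sigma_{g,1})$. Let $(\pi,s)$ be the pair with monodromy factorization $w\cdot w$; it is relatively minimal because the $c_i$ are nonseparating. Let $m$ be the length of $w$, let $v=[c_1]$, and let $\gamma$ be a simple loop at $p$ that crosses $c_1$ once. Hypothesis (i) holds because $w=1$. Hypothesis (ii) holds because $T_{c_1}$ occurs in both copies of $w$. Theorem \ref{thm:main} now gives the sections and the symplectic form.
\end{proof}

\begin{rmk}
For this example, and for any untwisted fiber sum of a fibration $M_0\to S^2$ with itself, even Proposition \ref{prop:correction} can be skipped. Choose a smooth map $h:S^2\to S^2$ that collapses $A$ to a regular value and sends the interior of each $D_i$ onto the complement of that value by an orientation-preserving diffeomorphism. The fiber sum is the pullback $M=h^*M_0$, which over $A$ is the product $\Sigma_g\times A$. Define $j$ using this product structure. The natural map $M\to M_0$ sends the image of $j$ into a curve, so the pullback $\eta$ of any compatible form on $M_0$ already satisfies \eqref{eq:eta}.
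\end{rmk}

\begin{thebibliography}{BHam26}

\bibitem[Aur06]{auroux}
D.~Auroux, \emph{The canonical pencils on Horikawa surfaces}, Geom. Topol. \textbf{10} (2006), 2173--2217.

\bibitem[Bay16]{baykur}
R.~\.{I}.~Baykur, \emph{Inequivalent Lefschetz fibrations and surgery equivalence of symplectic $4$-manifolds}, J. Symplectic Geom. \textbf{14} (2016), 671--686.

\bibitem[BHam26]{baykur-hamada}
R.~\.{I}.~Baykur and N.~Hamada, \emph{Sections, pseudosections, and multisections of Lefschetz fibrations}, arXiv:2610.01776.

\bibitem[BHay16]{baykur-hayano}
R.~\.{I}.~Baykur and K.~Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, Contemp. Math. \textbf{675}, Amer. Math. Soc., 2016, 1--24.

\bibitem[Don99]{donaldson}
S.~K.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem[Eps66]{epstein}
D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

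\bibitem[FM12]{farb-margalit}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Gom04]{gompf}
R.~E.~Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004), 177--206.

\bibitem[GS99]{gompf-stipsicz}
R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[Gra65]{grauert}
H.~Grauert, \emph{Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper}, Publ. Math. IH\'ES \textbf{25} (1965), 131--149.

\bibitem[Hay11]{hayano}
K.~Hayano, \emph{A note on sections of broken Lefschetz fibrations}, arXiv:1104.1037.

\bibitem[HP26]{hillman-pedrotti}
J.~A.~Hillman and R.~Pedrotti, \emph{On sections of Lefschetz fibrations and bundles over $2$-complexes}, arXiv:2604.10943.

\bibitem[LS24]{LS}
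S.~E.~B.~Lee and C.~A.~Serv\'an, \emph{Lefschetz fibrations with infinitely many sections}, arXiv:2409.15265.

\bibitem[Man63]{manin}
Yu.~I.~Manin, \emph{Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem[Smi01]{smith}
I.~Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. \textbf{52} (2001), 217--228.

\bibitem[Thu76]{thurston}
W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
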